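\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\title[A short proof of the relation between action and linking]{A short proof of the relation between\\ action and linking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\inter}{\mathrm{int}}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bechara Senior, Hryniewicz and Salom\~ao, which compares the contact area of a surface bounded by periodic Reeb orbits with the frequency at which other periodic orbits cross it. The argument is Stokes' theorem applied to an explicit fan of surfaces, followed by one linear inequality. Their result on Anosov Reeb flows and their Action-Linking Lemma follow.
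\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Bechara Senior, Hryniewicz and Salom\~ao~\cite{BHS}. That theorem is a counterpart, for Reeb flows with equidistributed periodic orbits, of results of Hutchings~\cite{mean} and Weiler~\cite{weiler} on mean actions. Its proof in~\cite{BHS} passes through a blow-up of periodic orbits, asymptotic cycles, and a limit of concentrating $1$-forms. Here all three are replaced by one explicit function, whose mean is computed exactly. We keep the full generality of~\cite{BHS}: the manifold may have boundary, the orbits may be degenerate, and the surface need not be transverse to the flow.

The main statement is Theorem~\ref{thm_main}. The function just mentioned is provided by the Fan Lemma (Lemma~\ref{lem_fan}), which is proved in section~\ref{sec_fan}, and the theorem is deduced in section~\ref{sec_thm}. These two sections use only calculus on manifolds and the portmanteau theorem. Subsection~\ref{ssec_discussion} compares the argument with earlier ones.

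\subsection{Set-up and main results}

Throughout, $\lambda$ is a smooth contact form on a compact $3$-manifold $M$ oriented by $\lambda\wedge d\lambda$. Its Reeb vector field $X$, given by $i_Xd\lambda=0$ and $\lambda(X)=1$, is assumed to be tangent to $\partial M$, and its flow is denoted by $\phi^t$. We write
\[
\vol(\lambda)=\int_M\lambda\wedge d\lambda, \qquad\qquad \mu_\lambda=\frac{\lambda\wedge d\lambda}{\vol(\lambda)}
\]
for the contact volume and the normalised Liouville measure. A periodic orbit $\gamma$ comes with a period $T(\gamma)>0$, which need not be primitive, and carries the probability measure $\mu_\gamma$ given by averaging in time along $\gamma$. One says that \textit{the Liouville measure can be approximated by periodic orbits} if $\mu_\lambda$ is the weak* limit of a sequence of finite convex combinations of measures $\mu_\gamma$.

An \textit{adapted Seifert surface} is a compact, connected, oriented, embedded surface $\Sigma\subset M$ which meets $\partial M$ transversely\footnote{This is how the clean intersection hypothesis is used in~\cite[section~2]{BHS}, where one also chooses a vector field transverse to $\Sigma$ and tangent to $\partial M$.} and only along components of $\partial\Sigma$, and such that
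\[
L=\partial\Sigma\setminus\partial M
\]
is a union of periodic orbits, possibly empty. Its contact area is $T(\Sigma)=\int_\Sigma d\lambda$. A loop $c$ in $M\setminus L$ has an algebraic intersection number $\inter(c,\Sigma)$ with $\Sigma$.

\begin{definition}[\cite{BHS}]
Suppose that $T(\Sigma)\neq0$. The \textit{systolic pairing} of $\Sigma$ with a periodic orbit $\gamma\subset M\setminus L$ is
\[
\rho(\gamma,\Sigma)=\frac{\inter(\gamma,\Sigma)\,\vol(\lambda)}{T(\gamma)\,T(\Sigma)}.
\]
\end{definition}

For $\epsilon>0$ consider the closed sets
\begin{equation}\label{sets}
A_\epsilon=\overline{\bigcup_{\rho(\gamma,\Sigma)\geq1-\epsilon}\gamma}\,, \qquad\qquad
B_\epsilon=\overline{\bigcup_{\rho(\gamma,\Sigma)\leq1+\epsilon}\gamma}\,,
\end{equation}
where $\gamma$ runs over periodic orbits in $M\setminus L$. The following is~\cite[Theorem~1.9]{BHS}, with the addition of the lower bound~\eqref{lower_bound}, which the proof gives at no extra cost.

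\begin{theorem}\label{thm_main}
Assume that the Liouville measure can be approximated by periodic orbits, and let $\Sigma$ be an adapted Seifert surface with $T(\Sigma)\neq0$. Then $A_\epsilon$ and $B_\epsilon$ have positive Liouville measure for every $\epsilon>0$. More precisely, there is a constant $C=C(\lambda,\Sigma)\geq0$ such that
\begin{equation}\label{lower_bound}
\min\{\mu_\lambda(A_\epsilon),\mu_\lambda(B_\epsilon)\}\geq\frac{\epsilon}{C+\epsilon} \qquad \forall\epsilon>0.
\end{equation}
In particular,
\begin{equation}\label{syst_ineq}
\inf_{\gamma\subset M\setminus L}\rho(\gamma,\Sigma)\leq1\leq\sup_{\gamma\subset M\setminus L}\rho(\gamma,\Sigma).
\end{equation}
\end{theorem}

\begin{remark}
Let $M=S^3$ and let $\Sigma$ be a Seifert surface for a simple periodic orbit~$\gamma_0$. Then $T(\Sigma)=T(\gamma_0)$ by Stokes' theorem, so
\[
\rho(\gamma,\Sigma)=\frac{\link(\gamma,\gamma_0)\,\vol(\lambda)}{T(\gamma)\,T(\gamma_0)}.
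\]
The right-hand side does not change when $\gamma_0$ is iterated. Thus Theorem~\ref{thm_main} contains the statement on linking numbers in~\cite[Theorem~1.7]{BHS}.
\end{remark}

By Irie's theorem~\cite[Corollary~1.4]{Irie}, the approximation hypothesis is satisfied by a $C^\infty$-generic contact form on a closed $3$-manifold. It is also satisfied in the Anosov case, and this gives the main application of~\cite{BHS} in the same way as there.

\begin{corollary}[{\cite[Theorem~1.10]{BHS}}]\label{cor_anosov}
For an Anosov Reeb flow on a closed $3$-manifold, the conclusions of Theorem~\ref{thm_main} hold for all adapted Seifert surfaces with non-zero contact area.
\end{corollary}

\begin{proof}
A volume-preserving Anosov flow on a closed connected manifold is transitive~\cite{anosov}. Sigmund's theorem~\cite{sigmund} states that for a transitive Anosov flow the measures $\mu_\gamma$ are weak* dense among the invariant Borel probability measures. Apply this on each component of $M$ and take convex combinations to approximate~$\mu_\lambda$.
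\end{proof}

All the geometry in the proof of Theorem~\ref{thm_main} is contained in the next lemma. Its name comes from the level surfaces of $\theta$, which fan out from $L$.

\begin{lemma}[Fan Lemma]\label{lem_fan}
For every adapted Seifert surface $\Sigma$ there is a smooth map $\theta:M\setminus L\to\R/\Z$ with the following properties.
\begin{itemize}
\item[(a)] $\int_c d\theta=\inter(c,\Sigma)$ for every loop $c$ in $M\setminus L$.
\item[(b)] The function $f=d\theta(X)$ is bounded.
\item[(c)] $\int_{M\setminus L}f\ \lambda\wedge d\lambda=T(\Sigma)$.
\end{itemize}
\end{lemma}

The main tool of~\cite{BHS} is not needed for our proof, but it is a quick consequence of Lemma~\ref{lem_fan}. Given $p\in M\setminus L$ and times $t_n\to+\infty$ with $\phi^{t_n}(p)\to p$, let $k(t_n,p)$ be a loop obtained by closing up the arc $\phi^{[0,t_n]}(p)$ inside a fixed small ball around $p$ (a half-ball if $p\in\partial M$).

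\begin{corollary}[Action-Linking Lemma, {\cite[Lemma~1.12]{BHS}}]
Let $\Sigma$ be an adapted Seifert surface. Almost every $p\in M\setminus L$ is recurrent and has a limit
\[
\ell(p)=\lim_{n\to\infty}\frac{\inter(k(t_n,p),\Sigma)}{t_n}
\]
independent of all choices, and $\int_{M\setminus L}\ell\ \lambda\wedge d\lambda=T(\Sigma)$.
\end{corollary}

\begin{proof}
Almost every point is recurrent by Poincar\'e's theorem. On a small ball around $p$ the map $\theta$ lifts to a bounded real function, so (a) gives
\[
\inter(k(t_n,p),\Sigma)=\int_0^{t_n}f(\phi^t(p))\,dt+O(1).
\]
By (b) and Birkhoff's theorem, $\ell$ exists almost everywhere and has the same integral as $f$. This integral is given by (c).
\end{proof}

\subsection{Discussion about earlier proofs}\label{ssec_discussion}

The strategy of testing measures against $\beta(X)$, for a closed $1$-form $\beta$ dual to $\Sigma$, is that of~\cite{BHS}. It goes back to Schwartzman~\cite{schwartzman}, who worked with circle-valued maps. The reason behind~(b), namely that a smooth flow turns around a periodic orbit at bounded angular speed, is found in Hryniewicz~\cite[subsection~2.1]{SFS}. For closed manifolds with vanishing first Betti number, the equality between flux and average asymptotic linking with a codimension two submanifold was proved by Kotschick and Vogel~\cite{KV}, following Arnold~\cite{arnold}, by means of linking forms.

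The proof in~\cite{BHS} first blows up $L$ and extends $X$ to the new boundary tori. It then builds forms $\beta_\delta$ supported within distance $\delta$ of the blown-up surface, and identifies the integral of $\beta_\delta(X)$ with an asymptotic intersection number by the ergodic theorem. This integral is evaluated by letting $\delta\to0$, with separate estimates near the tori and away from them. Finally, the approximating measures are restricted to an invariant open set and renormalised in order to reach a contradiction. Colin, Dehornoy, Hryniewicz and Rechtman~\cite[Lemma~4.1]{CDHR} adapt the same blow-up argument to immersed surfaces.

Our map $\theta$ is the usual Pontryagin--Thom collapse of a collar of $\Sigma$, except that the collar is pinched along $L$. The form $d\theta$ plays the role of a single $\beta_\delta$, but it is given by a formula on $M\setminus L$, so no new manifold and no extension of the flow are needed. The main saving comes from observing that all the surfaces in the fan have the same contact area, which removes the limit $\delta\to0$ and its estimates. The renormalisation step is replaced by the inequality~\eqref{key_ineq}.

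Hutchings~\cite[Remark~1.15]{frequent} sketches a short derivation of~\eqref{syst_ineq} from equidistribution when the interior of $\Sigma$ is transverse to $X$. It counts the time spent in a flow box over $\Sigma$, possibly after modifying the surface near its boundary so that the box embeds. The function $f$ can be seen as a signed substitute for the indicator function of that box, available for every adapted Seifert surface. The main theorem of~\cite{frequent} goes in another direction: it uses spectral invariants to obtain the second inequality in~\eqref{syst_ineq} without equidistribution, for transverse surfaces and under hypotheses on the boundary orbits.

\section{Proof of the Fan Lemma}\label{sec_fan}

Take a vector field on $M$ that is positively transverse to $\Sigma$ and tangent to $\partial M$. After rescaling it by a small constant, its flow gives an orientation preserving identification of $[-1,1]\times\Sigma$ with a compact set $N\subset M$, under which $\{0\}\times\Sigma$ is $\Sigma$ and $[-1,1]\times(\partial\Sigma\setminus L)$ is $N\cap\partial M$. Denote points of $N$ by $(z,q)$. Choose a smooth function $r:\Sigma\to[0,1]$ that vanishes exactly on $L$ and has $dr\neq0$ along $L$, and view it as a function on $N$. The wedge
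\[
W=\{|z|<r\}\subset N
\]
is open in $M\setminus L$. Fix a smooth non-decreasing function $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,+\infty)$, with $\chi(0)=\frac12$ and $\chi'(0)>0$. Define
\[
\theta=\chi(z/r) \bmod 1 \quad\text{on } W, \qquad\qquad \theta=0 \quad\text{on the rest of } M\setminus L.
\]
This map is smooth, because it vanishes outside $\{|z|\leq r/2\}\setminus L$, a subset of $W$ that is closed in $M\setminus L$.

\medskip

\noindent{\it Proof of} (a). The point $\frac12$ is a regular value of $\theta$, its preimage is $\Sigma\setminus L$, and $\theta$ increases across $\Sigma$ in the positive direction. Hence both sides of (a) are equal to the degree of $\theta\circ c$.

\medskip

\noindent{\it Proof of} (b). Outside $W$ we have $f=0$. On $W$ we have
\[
f=\chi'(s)\,\frac{dz(X)-s\,dr(X)}{r}, \qquad s=\frac zr\in(-1,1).
\]
The functions $dz(X)$ and $dr(X)$ are smooth on the compact set $N$, and they vanish on $L=\{z=r=0\}$ because $X$ is tangent to $L$. Since $z$ and $r$ are coordinates transverse to $L$, both functions are $O(|z|+r)$ on $N$, hence $O(r)$ on $W$. So $f$ is bounded.

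\medskip

\noindent{\it Proof of} (c). Parametrise the fan by the smooth map
\[
E:[-1,1]\times\Sigma\to N, \qquad E(s,q)=(s\,r(q),q).
\]
It restricts to an orientation preserving diffeomorphism $(-1,1)\times(\Sigma\setminus L)\to W$, which pulls $d\theta$ back to $\chi'(s)\,ds$. The form $d\lambda$ pulls back to zero on $L$, which is a curve, and on $\partial M$, which is a surface tangent to $X\in\ker d\lambda$. As $E$ maps $[-1,1]\times\partial\Sigma$ into $L\cup\partial M$, the closed form $E^*d\lambda$ pulls back to zero on $[-1,1]\times\partial\Sigma$. By Stokes' theorem,
\[
\int_{\{s\}\times\Sigma}E^*d\lambda=\int_{\{0\}\times\Sigma}E^*d\lambda=T(\Sigma) \qquad \forall s\in[-1,1].
\]
Contracting the identity $d\theta\wedge\lambda\wedge d\lambda=0$ with $X$ gives $f\,\lambda\wedge d\lambda=d\theta\wedge d\lambda$. Therefore, by Fubini's theorem,
\[
\int_{M\setminus L}f\ \lambda\wedge d\lambda=\int_Wd\theta\wedge d\lambda=\int_{-1}^1\chi'(s)\left(\int_{\{s\}\times\Sigma}E^*d\lambda\right)ds=T(\Sigma).
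\]
This proves the Fan Lemma. \qed

\section{Proof of Theorem~\ref{thm_main}}\label{sec_thm}

We use the portmanteau theorem~\cite[section~2]{billingsley} in the following form. If Borel probability measures $\mu_n$ on $M$ converge weak* to $\mu$, then $\limsup\mu_n(K)\leq\mu(K)$ for every closed set $K$, and $\int g\,d\mu_n\to\int g\,d\mu$ for every bounded Borel function $g$ that is continuous at $\mu$-almost every point.

Extend the function $f$ of the Fan Lemma by zero on $L$, and set
\[
g=\frac{\vol(\lambda)}{T(\Sigma)}\,f-1, \qquad\qquad C=\sup_M|g|.
\]
Then $g$ is continuous outside the $\mu_\lambda$-null set $L$, and $C<\infty$ by (b). By (a) and (c),
\begin{equation}\label{means}
\int g\,d\mu_\gamma=\rho(\gamma,\Sigma)-1 \quad\text{for } \gamma\subset M\setminus L, \qquad\qquad \int g\,d\mu_\lambda=0.
\end{equation}

Let $K=A_\epsilon\cup L$. We claim that
\begin{equation}\label{key_ineq}
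\int g\,d\mu\leq-\epsilon+(C+\epsilon)\,\mu(K)
\end{equation}
holds for $\mu=\mu_\gamma$, where $\gamma$ is any periodic orbit. If $\gamma\subset K$ then the right-hand side equals $C$. Otherwise $\gamma\subset M\setminus L$ and $\rho(\gamma,\Sigma)<1-\epsilon$, so the left-hand side is less than $-\epsilon$ by~\eqref{means}. This proves the claim.

The inequality~\eqref{key_ineq} is preserved by convex combinations. Since $K$ is closed, the portmanteau theorem shows that it also holds for their limit $\mu_\lambda$. For this measure it reads
\[
0\leq-\epsilon+(C+\epsilon)\,\mu_\lambda(A_\epsilon).
\]
The same argument with $-g$ and $B_\epsilon$ in place of $g$ and $A_\epsilon$ completes the proof of~\eqref{lower_bound}. Finally, \eqref{syst_ineq} holds because the sets~\eqref{sets} are non-empty for every $\epsilon>0$. \qed

\begin{remark}
If $M$ is connected in Corollary~\ref{cor_anosov}, then in fact $A_\epsilon=B_\epsilon=M$. Indeed, Sigmund's theorem gives single orbits $\gamma_n$ with $\mu_{\gamma_n}\to\mu_\lambda$. Since $\mu_{\gamma_n}(L)\to0$, these orbits avoid $L$ for large $n$, and $\rho(\gamma_n,\Sigma)\to1$ by~\eqref{means} and the portmanteau theorem. Since $\mu_\lambda$ has full support, every non-empty open set meets $\gamma_n$ for all large~$n$.
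\end{remark}

\begin{thebibliography}{99}

\bibitem{anosov} D. V. Anosov, \textit{Geodesic flows on closed Riemannian manifolds of negative curvature}, Proc. Steklov Inst. Math. {\bf 90} (1967).

\bibitem{arnold} V. I. Arnold, \textit{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. {\bf 5} (1986), 327--345.

\bibitem{BHS} D. Bechara Senior, U. L. Hryniewicz and P. A. S. Salom\~ao, \textit{On the relation between action and linking}, J. Mod. Dyn. {\bf 17} (2021), 319--336. arXiv:2006.06266.

\bibitem{billingsley} P. Billingsley, \textit{Convergence of probability measures}, second edition, Wiley, New York, 1999.

\bibitem{CDHR} V. Colin, P. Dehornoy, U. Hryniewicz and A. Rechtman, \textit{Generic properties of $3$-dimensional Reeb flows: Birkhoff sections and entropy}, arXiv:2202.01506.

\bibitem{SFS} U. L. Hryniewicz, \textit{A note on Schwartzman-Fried-Sullivan Theory, with an application}, J. Fixed Point Theory Appl. {\bf 22} (2020). arXiv:1904.12416.

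\bibitem{mean} M. Hutchings, \textit{Mean action and the Calabi invariant}, J. Mod. Dyn. {\bf 10} (2016), 511--539.

\bibitem{frequent} M. Hutchings, \textit{Reeb orbits frequently intersecting a symplectic surface}, arXiv:2504.19332.

\bibitem{Irie} K. Irie, \textit{Equidistributed periodic orbits of $C^\infty$-generic three-dimensional Reeb flows}, J. Symplectic Geom. {\bf 19} (2021), 531--566.

\bibitem{KV} D. Kotschick and T. Vogel, \textit{Linking numbers of measured foliations}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 541--558.

\bibitem{schwartzman} S. Schwartzman, \textit{Asymptotic cycles}, Ann. of Math. (2) {\bf 66} (1957), 270--284.

\bibitem{sigmund} K. Sigmund, \textit{On the space of invariant measures for hyperbolic flows}, Amer. J. Math. {\bf 94} (1972), 31--37.

\bibitem{weiler} M. Weiler, \textit{Mean action of periodic orbits of area-preserving annulus diffeomorphisms}, J. Topol. Anal. {\bf 13} (2021), 1013--1074.

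\end{thebibliography}

\end{document}
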